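\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb R}\def\GG{\mathbb G}\def\EE{\mathbb E}
\def\cC{\mathcal C}\def\cW{\mathcal W}\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Averaging of planar Hamiltonian flows with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Freidlin--Wentzell averaging principle, across the separatrices, for
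$$dX_t=\big(\eps^{-1}\nabla^\perp H+b\big)(X_t)\,dt+\sigma(X_{t-})\,dZ_t\,,$$
where $H$ is a Morse function on $\RR^2$ and $Z$ is a L\'evy process, which is arbitrary if $\sigma$ is constant. The semigroups converge strongly on functions on the Reeb graph if and only if $Z$ has infinite activity or the drift branches at no saddle. We identify the limit, including its behaviour at the vertices.
\end{abstract}

\maketitle

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60F17, 34C29; Secondary 60J76, 60H10, 47D07.

\noindent{\bf Keywords and phrases:} averaging principle, Reeb graph, separatrix, L\'evy-type operator, gluing conditions, microlocal defect measure.

\section{Introduction}

A function $H$ on $\RR^2$ generates the {\it Hamiltonian flow} of the field $v=\nabla^\perp H=(\partial_2H,-\partial_1H)$. On the time scale at which a small friction and a small noise become visible, the perturbed flow solves
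\begin{equation}\label{sde}
dX^\eps_t=\big(\eps^{-1}v+b\big)(X^\eps_t)\,dt+\sigma(X^\eps_{t-})\,dZ_t\,.
\end{equation}
The particle runs quickly along the level curves of $H$ and slowly across them. Collapsing each connected component of a level set to a point produces the {\it Reeb graph} $\GG$ and a projection $\pi\colon\RR^2\to\GG$. The averaging problem asks whether $\pi(X^\eps)$ converges to a Markov process as $\eps\to0$. Inside an edge one expects the coefficients to be replaced by their means over the orbits. The difficulty lies at the saddles of $H$, where the period is infinite and three edges meet.

For Brownian $Z$ the problem was solved by Freidlin and Wentzell \cite{FW}. In this paper we solve it for L\'evy noise. We assume no symmetry, scaling, moments or ellipticity of $Z$, and we find exactly when strong averaging holds. To our knowledge, the passage through a separatrix was not understood even for the oscillator
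\begin{equation}\label{kramers}
dq_t=\eps^{-1}p_t\,dt\,,\qquad dp_t=-\eps^{-1}V'(q_t)\,dt-\gamma p_t\,dt+dS_t\,,
\end{equation}
with a double-well potential $V$, friction $\gamma>0$ and a stable process $S$, see Example~\ref{ex1}.

Two features of the Brownian case are lost. First, the noise need not dominate the drift, so the sector condition may fail and functions of finite energy may jump across a separatrix. The averaged equation then does not determine its solution. We show that a solution can violate the energy balance only at the saddles, and that the defect at each saddle is a semidefinite quadratic form. This gives uniqueness among the solutions that do not create energy. Second, the noise by itself need not smooth at all. We obtain compactness from the interplay of small jumps with the shear of the flow near the separatrices.

Let us describe the earlier work. The Brownian theory is presented in \cite[Chapter~8]{FWbook}. It was extended to noise acting only on the momentum by Freidlin and Weber \cite{FWe}, and to fast-oscillating perturbations by Yan \cite{Y}. Approaches by Dirichlet forms and resolvents are due to Barret and von Renesse \cite{BvR}, Barret and Raimond \cite{BR}, and Franke and Sheu \cite{FS}. Without noise, capture into a well was described in probabilistic terms by Arnold \cite{Ar} and Neishtadt, see \cite{N}. Brin and Freidlin \cite{BF} recovered the capture probabilities by adding a vanishing Brownian noise. As for jumps, impulse-like perturbations are discussed by Freidlin \cite{F}. Averaging with L\'evy noise in regular foliations and in action-angle charts was studied by H\"ogele and Ruffino \cite{HR} and by Wei, Chao and Duan \cite{WCD}. The latter paper leaves open the case of noise coefficients that depend on the fast variable. Bogdan and Komorowski \cite{BK} related first integrals to the principal eigenvalue of the fractional Laplacian with a large incompressible drift.

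Several of our tools are borrowed. We split the generator at each scale into an effective drift and a recompensated non-local part, as in Minecki and Szczypkowski \cite{MS}, and we measure the noise by the function of Pruitt \cite{Pr}. On the edges we use a commutator estimate of DiPerna--Lions type \cite{DL}. Selecting interface conditions by the sign of a boundary form goes back to Friedrichs \cite{Fr}, see also \cite{AKR}. The compactness proof uses the defect measures of G\'erard \cite{G} and Tartar \cite{T}. It plays two transversal shears against each other, as in the expanders of Margulis \cite{M}.

Section~\ref{s:main} contains the assumptions, the results and examples. Section~\ref{s:limit} deals with the limit equation and does not involve $\eps$. The main results are proved in Section~\ref{s:proofs}. Auxiliary facts on scales and on level curves are collected in Appendices~\ref{s:scales} and~\ref{s:geom}.

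\subsection*{General notation}
We write $\ip fg=\int_{\RR^2}fg\,dx$ and $\|f\|=\|f\|_2$. The relation $\lesssim$ is an inequality up to a constant that does not depend on $\eps$, $\delta$ or $z$. A {\it first integral} is a function of the form $f\circ\pi$, and we identify it with $f$. The first integrals in $L^2$ form a closed subspace $L^2_\pi$. The orthogonal projection $\Pi$ onto it is the time average along the flow $\Phi_t$ of $v$.

\section{The averaging principle}\label{s:main}

\subsection{Setting and assumptions}

Let $Z$ be a L\'evy process in $\RR^2$ with Gaussian covariance $A$ and L\'evy measure $\nu$. Its drift is included in $b$. Put $\psi_z(x)=x+\sigma(x)z$. We assume the following throughout.
\begin{itemize}
\item[(A1)] $H\geq0$ is smooth, its derivatives of order at least two are bounded, and $H(x)\geq c|x|^2$ for some $c>0$ and all large $|x|$. The critical points are finite in number and non-degenerate, and no connected component of a level set contains two of them.
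\item[(A2)] $b$ is smooth, with bounded derivatives of order at least one. The $2\times2$ matrix $\sigma$ is of class $C_b^\infty$, and $\sigma^{-1}$ is bounded.
\item[(A3)] For every $r>0$ there is $C_r$ such that $\int_{|z|>r}\|f\circ\psi_z\|_1\,\nu(dz)\leq C_r\|f\|_1$ for all Borel $f$.
\end{itemize}

\begin{remark}
Condition (A3) holds for every $\nu$ if $\sigma$ is constant. For general $\sigma$ it holds if $\nu$ is supported in a small enough ball. It also holds if, outside each neighbourhood of $0$, $\nu$ has a density bounded by an integrable, radial, non-increasing function. In each case this follows by a change of variables. Note that $Z$ may be confined to a line.
\end{remark}

With $\Delta_zf=f\circ\psi_z-f$ and $a=\sigma A\sigma^T$, the generator of \eqref{sde} is $\eps^{-1}v\cdot\nabla+L$, where
$$Lf=b\cdot\nabla f+\tfrac12\tr(a\nabla^2f)+\int\big(\Delta_zf-{\bf 1}_{|z|\leq1}\,\sigma z\cdot\nabla f\big)\,\nu(dz)\,.$$
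We denote by $P^\eps_t$ and $R^\eps_\lambda$ the semigroup and the resolvent of $X^\eps$, and by $L^*$ the formal adjoint of $L$. For smooth bounded $u$ we have $L(u^2)=2uLu+\Gamma(u)$, where
$$\Gamma(u)=|A^{1/2}\sigma^T\nabla u|^2+\int|\Delta_zu|^2\,\nu(dz)\,.$$
A function $u\in L^2$ has {\it finite energy} if the distribution $A^{1/2}\sigma^T\nabla u$ is in $L^2$ and $\Gamma(u)\in L^1$.

The edges of $\GG$ are parametrized by $H$, which defines a distance $d$ on $\GG$. The vertices are {\it centres}, corresponding to the extrema of $H$, and {\it saddles}. The preimage of a saddle $O$ is a separatrix made of two loops. Three edges meet at $O$, and one of them is adjacent to both loops. For a vector field $Y$ let $\beta_i(Y)$, $i=1,2,3$, be the flux of $Y$ from the separatrix into the preimage of the $i$-th edge. Each loop is counted twice with opposite normals, so
\begin{equation}\label{sumzero}
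\beta_1(Y)+\beta_2(Y)+\beta_3(Y)=0\,.
\end{equation}
We say that $Z$ has {\it infinite activity} if $A\neq0$ or $\nu(\RR^2)=\infty$. If $Z$ has finite variation, the {\it true drift} is $b^0=b-\sigma\int_{|z|\leq1}z\,\nu(dz)$. In that case a saddle is called {\it branching} if two of the numbers $\beta_i(b^0)$ are strictly positive.

Let $\cC$ be the set of first integrals in $C_c^\infty(\RR^2)$ that are constant near each vertex.

\begin{definition}
The space $\cW$ consists of the bounded $u\in L^2_\pi$ of finite energy for which there is a bounded function $\bar Lu\in L^2_\pi$ with
$$\ip u{L^*g}=\ip{\bar Lu}g\,,\qquad g\in\cC\,.$$
We call $u\in\cW$ {\it dissipative} if, for all non-negative $g\in\cC$,
$$Q(u,g):=\ip{u^2}{L^*g}-\ip{2u\bar Lu+\Gamma(u)}g\geq0\,.$$
\end{definition}

\subsection{Main results}

We begin with uniqueness for the limit equation.

\begin{theorem}\label{t:uniq}
There are quadratic forms $D_O$ on $\cW$, indexed by the vertices, such that
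$$Q(u,g)=\sum_Og(O)D_O(u)\,,\qquad u\in\cW,\ g\in\cC\,.$$
The form $D_O$ vanishes if $O$ is a centre, and it is positive or negative semidefinite if $O$ is a saddle. For large $\lambda$ and bounded $f\in L^2_\pi$, the equation $\lambda u-\bar Lu=f$ has at most one dissipative solution.
\end{theorem}

Our principal result is the following.

\begin{theorem}\label{t:main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $Z$ has infinite activity, or it has finite activity and no saddle is branching.
\item[(ii)] For all $f\in L^2_\pi$ and $t\geq0$, the functions $P^\eps_tf$ converge in $L^2$ as $\eps\to0$.
\end{itemize}
If they hold, the convergence is locally uniform in $t$, and the limits $\bar P_t$ form a strongly continuous semigroup on $L^2_\pi$. For large $\lambda$, its resolvent maps each bounded $f\in L^2_\pi$ to the dissipative solution of $\lambda u-\bar Lu=f$.
\end{theorem}

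Thus $\EE_xf(X^\eps_t)$ is close to $\bar P_tf(x)$ for all starting points $x$ outside a set of small measure. When (i) fails, we make no claim about weak convergence of $P^\eps_tf$. Next we turn to the processes.

\begin{theorem}\label{t:proc}
Assume {\rm(i)}.
\begin{itemize}
\item[(a)] If $X^\eps_0$ has a fixed absolutely continuous law, then $\pi(X^\eps)$ converges in law in $D([0,\infty),\GG)$ to a Markov process with semigroup $\bar P_t$.
\item[(b)] Suppose that $\nu(dz)\geq c|z|^{-2-\alpha}dz$ near $0$, where $c>0$ and $\alpha\in(1,2)$. Then $\pi(X^\eps)$ also converges in law for every fixed starting point that is not an extremum of $H$.
\end{itemize}
\end{theorem}

A general formula for $D_O$ is given in Proposition~\ref{p:saddle}. In the two main regimes it takes a simple form. On the edges at a saddle $O$ we use the coordinate $r=|H-H(O)|$, and $u_i(r)$ is the restriction of $u$ to the $i$-th edge. We fix a large constant $N$ and a smooth probability density $\phi$ with compact support in $(N,2N)$, and we set
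$$\phi_\delta(r)=\delta^{-1}\phi(r/\delta)\,,\qquad \bar u_i(\delta)=\int\phi_\delta u_i\,dr\,.$$

\begin{proposition}\label{p:glue}
Let $O$ be a saddle and $u\in\cW$.
\begin{itemize}
\item[(a)] If $A\neq0$, or if $\nu\neq0$ is $\alpha$-stable with $\alpha\in[1,2)$, then $D_O(u)=0$.
\item[(b)] Suppose that $Z$ has finite variation and that all $\beta_i=\beta_i(b^0)$ are non-zero. Then the limits $c_i=\lim_{\delta\to0}\bar u_i(\delta)$ exist, $\sum_i\beta_ic_i=0$ and $D_O(u)=\sum_i\beta_ic_i^2$.
\end{itemize}
\end{proposition}

In case (a) the weak equation alone determines the limit. In case (b), at a branching saddle with $\beta_1,\beta_2>0$ we have $D_O\geq0$ and
\begin{equation}\label{capture}
c_3=\frac{\beta_1c_1+\beta_2c_2}{\beta_1+\beta_2}\,.
\end{equation}
At any other saddle, $D_O(u)\geq0$ means that $c_1=c_2=c_3$.

\subsection{Examples}

\begin{example}\label{ex1}
In \eqref{kramers} let $V$ have two wells, and let $H=p^2/2+V(q)$ satisfy (A1). Here $\sigma$ is the identity, $b=(0,-\gamma p)$ and $Z=(0,S)$. Constant fields have no flux, so the flux of the drift into a well is $\gamma$ times the area of the well. Therefore, for $\gamma>0$, strong averaging holds if and only if the L\'evy process $S$ has infinite activity. If $S$ is also of finite variation, the weights in \eqref{capture} are the relative areas of the wells. These are the capture probabilities of \cite{Ar,N}, whatever the law of $S$.
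\end{example}

\begin{example}
Let $\nu$ be a non-symmetric $1$-stable measure with bounded spherical density, and let $\sigma$ be non-constant. The effective drift \eqref{eff} at scale $\delta$ is of order $\log(1/\delta)$, and in general so is its flux. Theorem~\ref{t:main} applies, and by Proposition~\ref{p:glue}(a) the divergent flux creates no defect.
\end{example}

\begin{example}
Let $\sigma$ be constant, $A=0$ and $\nu=\sum_n\delta_{z_n}$, where $0\neq z_n\to0$ as fast as we please. The law of $Z_t$ may be singular for every $t$. Nevertheless, strong averaging holds for all $H$ and $b$.
\end{example}

\section{The limit equation}\label{s:limit}

\subsection{Splitting the generator}

Replacing $(Z,\sigma)$ by $(kZ,\sigma/k)$ and adjusting $b$, we may assume that $\|D(\sigma z)\|_\infty\leq1/2$ for $|z|\leq1$. This changes neither $L$ nor $\Gamma$. For such $z$ the map $\psi_z$ is a diffeomorphism whose Jacobian is $1+O(|z|)$ and is bounded away from zero.

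Write $L=L_0+B$, where $Bf=\int_{|z|>1}\Delta_zf\,\nu(dz)$. By (A3), $B$ and $B^*$ are bounded on every $L^p$. Hence $L^*g\in L^1\cap L^\infty$ for $g\in C_c^\infty$, and $L^*1\in L^\infty$. If $g_R\uparrow1$ are cut-off functions of $H/R^2$, then $L^*g_R\to L^*1$ boundedly almost everywhere. Consequently $Q(u,g)$ makes sense for $g\in\cC+\RR$, and $Q(u,g_R)\to Q(u,1)$. We also have
\begin{equation}\label{big}
B(u^2)=2uBu+\int_{|z|>1}|\Delta_zu|^2\,\nu(dz)\,.
\end{equation}
So $Q$ does not change if we delete the large jumps from $L$ and $\Gamma$ and replace $\bar Lu$ by $F=\bar Lu-Bu$.

In the rest of this section we therefore assume that $\nu$ is carried by the unit ball. We fix $u\in\cW$, so that $\ip u{L^*g}=\ip Fg$ for $g\in\cC$, with $F\in L^2\cap L^\infty$. Constants may depend on $u$. Put
$$h(r)=\frac{\tr A}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz)\,,\qquad K(r)=\frac1{r^2}\Big(\tr A+\int_{|z|\leq r}|z|^2\,\nu(dz)\Big).$$
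The {\it effective drift} at scale $\delta\in(0,1)$ is
\begin{equation}\label{eff}
b_\delta=b-\tfrac12\dv a-\sigma\zeta_\delta\,,\qquad\zeta_\delta=\int_{|z|>\delta}z\,\nu(dz)\,.
\end{equation}
With $\Theta_z=\Delta_z-\sigma z\cdot\nabla$ we have $L=b_\delta\cdot\nabla+S_\delta+J_\delta$, where
$$S_\delta f=\tfrac12\dv(a\nabla f)+\int_{|z|\leq\delta}\Theta_zf\,\nu(dz)\,,\qquad J_\delta f=\int_{|z|>\delta}\Delta_zf\,\nu(dz)\,.$$

\begin{fact}\label{f:basic}
Let $|z|\leq1$, $G\in C_c^\infty$, $w\in L^p$ and $1/p+1/p'=1$. Then
\begin{gather}
|\ip{\Delta_zw}G|\lesssim|z|\,\|w\|_p\|G\|_{W^{1,p'}}\,,\qquad|\ip w{\Theta_z^*G}|\lesssim|z|^2\|w\|_p\|G\|_{W^{2,p'}}\,,\label{b1}\\
|\ip w{\Theta_z^*G}|\lesssim|z|\int_0^1\ip{|\Delta_{tz}w|}{|\nabla G|}\,dt+|z|^2\|w\|_p\|G\|_{W^{1,p'}}\,,\label{b2}\\
|\ip{\Delta_zw}G|\lesssim\ip{|w\circ\psi_z|}{|\Delta_zG|}+|z|\,\|wG\|_1\,.\label{b3}
\end{gather}
\end{fact}
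\begin{proof}
Let $Y_t=(D\psi_{tz})^{-1}\sigma z$. In $C_b^2$ we have $Y_t=O(|z|)$ and $\partial_tY_t=O(|z|^2)$. Moreover,
$$\frac d{dt}\ip{w\circ\psi_{tz}}G=-\ip{w\circ\psi_{tz}}{\dv(GY_t)}\,,$$
first for smooth $w$ and then, in integrated form, for all $w$. Using this once or twice gives \eqref{b1}. It also gives
$$-\ip w{\Theta_z^*G}=\int_0^1\Big[\ip{\Delta_{tz}w}{Y_0\cdot\nabla G}+\ip{\Delta_{tz}w}{G\dv Y_0}+\ip{w\circ\psi_{tz}}{\dv(G(Y_t-Y_0))}\Big]dt\,.$$
Applying \eqref{b1} to the middle term we get \eqref{b2}. Finally, \eqref{b3} follows by integrating the identity $G\Delta_zw=\Delta_z(wG)-(w\circ\psi_z)\Delta_zG$.
\end{proof}

\subsection{Edges and centres}

\begin{lemma}\label{l:edge}
If $g\in\cC$ is supported inside an open edge, then $Q(u,g)=0$.
\end{lemma}
\begin{proof}
Take $\chi\in\cC$ supported in the same edge and equal to $1$ near $\supp g$. Then $\chi u$ has finite energy. We regard it as a compactly supported function $f$ of the level $s=H$. Let
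$$\|f\|_h^2=\int_\RR\big(1+h(1/|\xi|)\big)|\hat f(\xi)|^2\,d\xi\,.$$
Summing \eqref{poin} over overlapping intervals of length $2|z|$, we get for small $z$,
$$\int(1\wedge|z|^2\xi^2)|\hat f|^2\,d\xi\lesssim\frac1{|z|}\int_{-|z|}^{|z|}\|f(\cdot+t)-f\|^2\,dt\lesssim\|\Delta_z(\chi u)\|^2\,.$$
Together with \eqref{poinA} this shows that $\|f\|_h<\infty$. Conversely, let $\tilde f$ be supported in a fixed compact part of the edge. The operator $\Delta_z$ is bounded on $L^2$ and has norm $O(|z|)$ from $W^{1,2}$ to $L^2$. Splitting $\tilde f$ at frequency $1/|z|$, we obtain
\begin{equation}\label{upper}
\|\Gamma(\tilde f\circ\pi)\|_1\lesssim\|\tilde f\|_h^2\,.
\end{equation}

Let $\omega_\delta$ be an even mollifier supported in $[-\delta,\delta]$. Put $f_\delta=f*\omega_\delta$ and
$$w=(f_\delta-f)\circ\pi\,,\qquad u_\delta=u+w\,,\qquad G=gu_\delta\in\cC\,,\qquad\varpi=\sup_{|t|\leq\delta}\|f(\cdot+t)-f\|\,.$$
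By Plancherel's theorem, Lemma~\ref{l:scales}(a), \eqref{upper} and dominated convergence, as $\delta\to0$,
\begin{equation}\label{moll}
h(\delta)\|w\|^2+\|\Gamma(w)\|_1\to0\,,\qquad h(\delta)\big(\varpi^2+\delta^4\|G\|^2_{W^{2,2}}\big)+\|\Gamma(G)\|_1\lesssim1\,.
\end{equation}
For the first term we used $|1-\hat\omega_\delta(\xi)|\lesssim1\wedge\delta^2\xi^2$ and $\delta^4h(\delta)\to0$. Since $u_\delta$ is bounded, and smooth near $\supp g$,
$$\ip{u_\delta^2}{L^*g}-\ip{\Gamma(u_\delta)}g=2\ip{u_\delta}{L^*G}=2\ip FG+2\ip w{L^*G}\,.$$
It thus suffices to prove that $\ip w{L^*G}\to0$. By \eqref{b1}, \eqref{b3} and the Cauchy--Schwarz inequality,
$$|\ip w{S_\delta^*G}|\lesssim\delta^2h(\delta)\|w\|\,\|G\|_{W^{2,2}}\,,\qquad|\ip w{J_\delta^*G}|\lesssim h(\delta)^{1/2}\|w\|\big(\|\Gamma(G)\|_1+\|G\|^2\big)^{1/2}\,.$$
Both bounds tend to zero by \eqref{moll}.

It remains to treat the drift. Let $\vartheta(s)$ be $g(s)$ times the flux of $b_\delta$ through the orbit at level $s$, so that $\|\vartheta\|_{C^2}\lesssim1+|\zeta_\delta|$. Then
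$$\ip w{\dv(b_\delta G)}=\int(f_\delta-f)(\vartheta f_\delta)'=\frac12\int\vartheta'f_\delta^2-\int\vartheta'ff_\delta-\int\vartheta ff_\delta'\,.$$
Because $\omega_\delta'$ is odd,
$$\int\vartheta ff_\delta'=\frac12\iint(\vartheta(s)-\vartheta(t))\,\omega_\delta'(s-t)f(s)f(t)\,ds\,dt=-\frac12\int(\vartheta'*\omega_\delta)f^2+O(\|\vartheta\|_{C^1}\varpi)\,,$$
where in the last step we replaced $f(t)$ by $f(s)$. The main terms cancel, and
$$|\ip w{\dv(b_\delta G)}|\lesssim(1+|\zeta_\delta|)(\delta+\varpi)\,.$$
Here $\delta+\varpi\to0$, and $h(\delta)^{1/2}(\delta+\varpi)$ is bounded. The right-hand side tends to zero by Lemma~\ref{l:scales}(b).
\end{proof}

By Lemma~\ref{l:edge}, $Q(u,g)=\sum_Og(O)D_O(u)$ for $g\in\cC+\RR$. Here $D_O(u)=Q(u,\eta)$ for any $\eta\in\cC$ that equals $1$ near $O$ and $0$ near the other vertices. Suppose that $0\leq\eta\leq1$, that $\supp\eta$ shrinks to $\pi^{-1}(O)$, and that $c$ is a constant which may vary with $\eta$ but stays bounded. Since $\ip u{L^*\eta}\to0$ and $\ip1{L^*\eta}=0$, we have
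\begin{equation}\label{Dlim}
D_O(u)=\lim\ip{(u-c)^2}{L^*\eta}\,.
\end{equation}

\begin{lemma}\label{l:centre}
If $O$ is a centre, then $D_O(u)=0$.
\end{lemma}
\begin{proof}
Take $c=0$, and let $\eta$ be a cut-off function of $|H-H(O)|/\delta^2$. It is supported in a disc $E$ of radius $O(\delta)$, and $|\nabla^k\eta|\lesssim\delta^{-k}$. Using \eqref{b1} for the small jumps and one integration by parts for the Gaussian term, we get
$$|\ip{u^2}{L^*\eta}|\lesssim\delta(1+|\zeta_\delta|)+\Big(\int_E\Gamma(u)\Big)^{1/2}+\int(|z|^2\wedge\delta^2)\,\nu(dz)\,.$$
This tends to zero by Lemma~\ref{l:scales}(a),(b).
\end{proof}

\subsection{Saddles}

At a saddle we can control the noise only at suitable scales.

\begin{definition}
A sequence $\delta\to0$ is {\it admissible} if there are numbers $\Lambda=\Lambda(\delta)$ such that
$$\delta^{-1/2}\lesssim\Lambda\lesssim\delta^{-2}\,,\qquad h(r)\leq\Lambda(\delta/r)^{1/2}\ \text{ for }r\in[\delta,1]\,,\qquad\delta\Lambda\lesssim\delta K(\delta)+o(1)\,.$$
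\end{definition}

Such sequences exist by Lemma~\ref{l:scales}(c), and they do not depend on $u$. Integrating $|\nabla H|$ along a segment gives
\begin{equation}\label{dist}
d(\pi x,\pi\psi_zx)\lesssim|z|\big(|\nabla H(x)|\wedge|\nabla H(\psi_zx)|\big)+|z|^2\,.
\end{equation}
We choose the constant $N$ of Section~\ref{s:main} so that the left-hand side is at most $(N-2)|z|$ for $x$ near the separatrices.

\begin{proposition}\label{p:saddle}
Let $O$ be a saddle and $j\in\{1,2,3\}$. Along every admissible sequence,
\begin{equation}\label{Dformula}
D_O(u)=\lim\sum_{i=1}^3\beta_i(b_\delta)\big(\bar u_i(\delta)-\bar u_j(\delta)\big)^2\,.
\end{equation}
\end{proposition}
\begin{proof}
Put $c=\bar u_j(\delta)$. Let $E=\{r\leq2N\delta\}$ and $E^+=\{r\leq C\delta\}$ be neighbourhoods of the separatrix, where $C$ is a large constant. Define
$$M=\frac1\delta\sum_i\int_0^{2N\delta}(u_i-c)^2\,dr\,,\qquad W=M+(u-c)^2\,,\qquad e_z=\int_{E^+}|\Delta_zu|^2\,,\qquad e=\int_{E^+}\Gamma(u)\,.$$
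Then $M$ and $W$ are bounded, and $e\to0$. We divide the proof into four steps.

\smallskip\noindent{\it Step 1.} We claim that
\begin{equation}\label{small}
\delta K(\delta)M\lesssim e\,,\qquad\delta\Lambda M\to0\,,\qquad\Lambda\int_EW\big(|\nabla H|^{1/8}+\delta^{1/8}\big)\,dx\to0\,.
\end{equation}
For the first bound, apply \eqref{poinK} to the parts $r\leq2N\delta$ of the two arcs through $O$, and note that these arcs share an edge. The second statement follows by admissibility. For the third we use the coarea formula and Lemma~\ref{l:morse}, treating the levels $r<\delta^3$ separately. This gives
$$\int_EW|\nabla H|^{1/8}\,dx\lesssim\delta M\,,\qquad\int_EW\,dx\lesssim(\delta M+\delta^3)\log(1/\delta)\,,$$
which suffices because $\Lambda\lesssim\delta^{-2}$.

\smallskip\noindent{\it Step 2.} We claim that for $|z|\leq\delta$ and $t\in[0,1]$,
\begin{equation}\label{shift}
\int_{\{N\delta\leq r\leq2N\delta\}}|\Delta_{tz}u|^2\,|\nabla H|\,dx\lesssim e_z\,.
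\end{equation}
On each edge, cover $[N\delta,2N\delta]$ by consecutive intervals $I$ of length $|z|$. Let $I'$ be the $(N-2)|z|$-neighbourhood of $I$, which lies in the same edge, and let $u_{I'}$ be the mean of $u$ over $I'$. If $\pi x\in I$, then $y=\psi_{tz}x$ satisfies $\pi y\in I'$. Also $|\nabla H(x)|\lesssim|\nabla H(y)|$, because $|\nabla H(y)|\gtrsim\delta^{1/2}\geq|z|$. We bound $|u(y)-u(x)|$ by $|u(y)-u_{I'}|+|u(x)-u_{I'}|$ and change variables. By the coarea formula, $\pi^{-1}(I)$ contributes at most a constant times $\int_{I'}|u-u_{I'}|^2\,dr$. Now apply \eqref{poin} and sum over $I$. The resulting sets have bounded overlap, which proves \eqref{shift}.

\smallskip\noindent{\it Step 3.} Let $k\in\{1,2\}$ and $w=(u-c)^k$. Let $G\in\cC$ be supported in $E$, with $G_i'$ supported in $[N\delta,2N\delta]$ and
$$|G_i'|\lesssim1/\delta\,,\qquad\delta\int|G_i'|^2\,dr\lesssim M^{2-k}\,.$$
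We claim that
\begin{equation}\label{key}
\ip w{L^*G}+\sum_i\beta_i(b_\delta)\int w_iG_i'\,dr\to0\,.
\end{equation}
The assumptions on $G$ give $\|G\|_{W^{1,1}}\lesssim1$, $|wG|\lesssim W$, $\int|w_iG_i'|\,dr\lesssim M$ and
$$|\Delta_zG|\lesssim M^{1-k/2}m_z\,,\qquad\text{where}\quad m_z(x)=\big(1\wedge\delta^{-1}d(\pi x,\pi\psi_zx)\big)^{1/2}\,.$$

{\it Small jumps.} If $k=2$, then $|\Delta_{tz}w|\leq|\Delta_{tz}u|^2+2|\Delta_{tz}u||u-c|$. For both values of $k$ and $|z|\leq\delta$, \eqref{b2} and \eqref{shift} yield
$$|\ip w{\Theta_z^*G}|\lesssim e_z+|z|(e_zM/\delta)^{1/2}+|z|^2\,.$$
Integration by parts gives $|\ip w{\dv(a\nabla G)}|\lesssim(eM\tr A/\delta)^{1/2}$. Hence, by \eqref{small},
$$|\ip w{S_\delta^*G}|\lesssim e+\big(\delta K(\delta)Me\big)^{1/2}+\int_{|z|\leq\delta}|z|^2\,\nu(dz)\to0\,.$$

{\it The remaining jumps.} We use \eqref{b3}. The function $|w\circ\psi_z||\Delta_zG|$ vanishes at $x$ unless $x\in E$ or $\psi_zx\in E$. Up to a constant, it is bounded by $|\Delta_zu(x)|^2+m_z(x)W(x)$ in the first case, and by $m_z(x)W(\psi_zx)$ in the second. By \eqref{dist},
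$$m_z\lesssim(|z||\nabla H|/\delta)^{1/8}+(|z|^2/\delta)^{1/8}\,,$$
where $\nabla H$ may be evaluated at either of the points $x$, $\psi_zx$. We change variables in the second case and integrate in $z$ by Lemma~\ref{l:scales}(d). This gives
$$|\ip w{J_\delta^*G}|\lesssim e+\Lambda\int_EW\big(|\nabla H|^{1/8}+\delta^{1/8}\big)\,dx\to0\,.$$

{\it Drift.} Let $\beta_i(b_\delta;r)$ be the flux of $b_\delta$ through the orbit at level $r$, directed away from $O$. Then
$$-\ip w{\dv(b_\delta G)}=-\sum_i\int\beta_i(b_\delta;r)\,w_iG_i'\,dr-\ip{wG}{\dv b_\delta}\,.$$
By Lemma~\ref{l:scales}(d), $|\dv b_\delta|\lesssim\Lambda\delta^{1/8}$, so the last term tends to zero by \eqref{small}. The area of $E$ is $O(\delta\log(1/\delta))$. By the divergence theorem, replacing $\beta_i(b_\delta;r)$ by $\beta_i(b_\delta)$ therefore costs $O(\delta\Lambda M\,\delta^{1/8}\log(1/\delta))$, which tends to zero. This proves \eqref{key}.

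\smallskip\noindent{\it Step 4.} We first claim that
\begin{equation}\label{var}
\beta_j(b_\delta)\int\phi_\delta\big(u_j-\bar u_j(\delta)\big)^2\,dr\to0\,.
\end{equation}
The function $\phi_\delta(u_j-c)$ has integral zero. So there is $G\in\cC$, supported in the $j$-th edge, such that $G_j'$ is a mollification of this function, as fine as we like. It satisfies the assumptions of Step~3 with $k=1$. Since $\ip{u-c}{L^*G}=\ip FG\to0$, \eqref{key} gives \eqref{var}. As $j$ was arbitrary, \eqref{var} holds on all three edges.

Now take $k=2$ and $G=\eta_\delta$, where $\eta_\delta(r)=\int_r^\infty\phi_\delta$ on each of the three edges. By \eqref{Dlim} and \eqref{key},
$$D_O(u)=\lim\sum_i\beta_i(b_\delta)\int\phi_\delta(u_i-c)^2\,dr\,.$$
Each integral is the sum of $(\bar u_i(\delta)-c)^2$ and a variance. The variances do not contribute, by \eqref{var}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

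\subsection{Uniqueness and vertex conditions}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
The decomposition of $Q$ and the statement on centres follow from Lemmas~\ref{l:edge} and~\ref{l:centre}. Let $O$ be a saddle. Among three real numbers, two are non-negative or two are non-positive. So there are an admissible sequence and an index $j$ such that the numbers $\beta_i(b_\delta)$, $i\neq j$, are all non-negative or all non-positive along the sequence. This choice does not depend on $u$. By \eqref{Dformula}, $D_O$ is semidefinite.

It follows that $\{u\in\cW\colon D_O(u)\geq0\}$ is a linear space, being either $\cW$ or the null space of a semidefinite form. The difference $u$ of two dissipative solutions is therefore dissipative, and $\bar Lu=\lambda u$. Hence
$$0\leq Q(u,1)\leq\big(\|L^*1\|_\infty-2\lambda\big)\|u\|^2\,,$$
and $u=0$ if $\lambda$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:glue}]
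We keep the notation of Section~\ref{s:limit}.

(a) Put $\alpha=2$ if $A\neq0$. Both $h(\delta)$ and $K(\delta)$ are comparable to $\delta^{-\alpha}$, so every sequence is admissible with $\Lambda=C\delta^{-\alpha}$. By \eqref{Dformula},
$$|D_O(u)|\lesssim\liminf_{\delta\to0}\,(1+|\zeta_\delta|)M\,.$$
If $\alpha>1$, then $1+|\zeta_\delta|\lesssim\delta\Lambda$ and we use \eqref{small}. If $\alpha=1$, then $|\zeta_\delta|\lesssim\log(1/\delta)$. Integrating \eqref{poin} over a shell gives
$$M\lesssim\int_{\delta/2<|z|\leq\delta}\|\Delta_zu\|^2\,\nu(dz)\,.$$
The values of $M$ at $\delta=2^{-n}$ are thus summable, so $\liminf M\log(1/\delta)=0$.

(b) Now $L=b^0\cdot\nabla+J$, where $J=\int\Delta_z\,\nu(dz)$. By \eqref{b1},
$$|\ip{Ju}G|\lesssim\int\big(|z|\,\|G\|_{W^{1,1}}\wedge\|G\|_1\big)\,\nu(dz)\,.$$
Let $G\in\cC$ stay bounded in $L^\infty\cap W^{1,1}$ while its support shrinks to the separatrix. The above bound tends to zero, and the equation for $u$ gives $\sum_i\beta_i\int u_iG_i'\,dr\to0$. Taking $G'=\phi_\delta-\phi_{\delta'}$ on one edge and $G=0$ elsewhere, we see that $c_i$ exists. Taking $G=\eta_\delta$ we get $\sum_i\beta_ic_i=0$. Finally, \eqref{Dformula} and \eqref{sumzero} give $D_O(u)=\sum_i\beta_i(c_i-c_j)^2=\sum_i\beta_ic_i^2$.
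\end{proof}

\subsection{Estimates uniform in $\eps$}

From now on $\nu$ again includes the large jumps. Let $X^{0,\eps}$, $P^{0,\eps}_t$ and $R^{0,\eps}_\lambda$ correspond to $\eps^{-1}v\cdot\nabla+L_0$. This equation has bounded jumps, and its coefficients have bounded derivatives of all positive orders. We use the following standard properties of such equations, see \cite[Chapters~3 and~4]{Ku}. The solution is smooth in the starting point, and its derivatives have moments of all orders, bounded in the starting point. For $f\in C_c^\infty$, the function $P^{0,\eps}_tf$ is in $C_b^\infty$, locally uniformly in $t$, and solves the backward equation.

\begin{lemma}\label{l:apriori}
There is $\kappa$ such that $\|P^\eps_t\|_{L^p\to L^p}\leq e^{\kappa t}$ for all $\eps$, $t$ and $p$. If $\lambda>\kappa$, $f\in L^2\cap L^\infty$ and $u=R^\eps_\lambda f$, then $\|\Gamma(u)\|_1\lesssim\|f\|^2$ and
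\begin{align}
\ip u{L^*g-\eps^{-1}v\cdot\nabla g}&=\ip{\lambda u-f}g\,,&&g\in C_c^\infty\,,\label{weak}\\
\ip{u^2}{L^*g}&=\ip{2u(\lambda u-f)+\Gamma(u)}g\,,&&g\in\cC+\RR\,.\label{energy}
\end{align}
\end{lemma}
\begin{proof}
First let $B=0$. The weights $g_\theta=(1+\theta H)^{-2}$ are integrable first integrals, and $|L^*g_\theta|\leq\kappa g_\theta$ uniformly in $\theta\in(0,1]$. For $0\leq f\in C_c^\infty$, Gronwall's lemma gives $\ip{P^\eps_tf}{g_\theta}\leq e^{\kappa t}\ip f{g_\theta}$. Letting $\theta\to0$ proves the bound in $L^1$, and interpolation proves it in $L^p$.

Let $f\in C_c^\infty$. The smooth function $u_T=\int_0^Te^{-\lambda t}P^\eps_tf\,dt$ equals $R^\eps_\lambda f_T$, where $f_T=f-e^{-\lambda T}P^\eps_Tf$. For linear combinations of the pairs $(u_T,f_T)$, the identity \eqref{weak} follows by integration by parts. So does \eqref{energy} for $g\in\cC$, because $v\cdot\nabla g=0$. Letting $g=g_R\uparrow1$, we obtain \eqref{energy} for $g=1$, and hence the bound on $\Gamma(u)$. The functions $f_T$ span a dense subspace of $L^2$. By the bound just proved, all three statements extend to every $f$.

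In general, inserting the large jumps makes $P^\eps_t$ the perturbation of $P^{0,\eps}_t$ by the bounded operator $B$. Thus the bound in $L^p$ holds with a larger $\kappa$, and $u=R^{0,\eps}_\lambda(f+Bu)$. It remains to use \eqref{big}.
\end{proof}

Fix $\lambda>\kappa$, $f\in L^2\cap L^\infty$ and $\eps_n\to0$, and put $u_n=R^{\eps_n}_\lambda f$. These functions are uniformly bounded. Along a subsequence, they converge to some $u$ weakly in the Hilbert space with squared norm $\|u\|^2+\|\Gamma(u)\|_1$. Multiplying \eqref{weak} by $\eps_n$ shows that $v\cdot\nabla u=0$, so $u\in L^2_\pi$. Taking $g\in\cC$ in \eqref{weak} shows that
\begin{equation}\label{limeq}
u\in\cW\,,\qquad\lambda u-\bar Lu=\Pi f\,.
\end{equation}
Let $w_n=u_n-u$. We substitute $u+w_n$ in \eqref{energy}. The terms linear in $w_n$ vanish in the limit, and
\begin{equation}\label{defect}
Q(u,g)=\lim_n\Big[\ip{w_n^2}{2\lambda g-L^*g}+\ip{\Gamma(w_n)}g\Big]\,,\qquad g\in\cC+\RR\,.
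\end{equation}

\subsection{Compactness near the separatrices}

We recall the {\it microlocal defect measure} of \cite{G,T}. Along a subsequence, there is a finite measure $\mu\geq0$ on $\RR^2\times S^1$ such that $\ip{\mathcal Aw_n}{w_n}\to\int\mathfrak a\,d\mu$ for every classical pseudo-differential operator $\mathcal A$ of order zero with compactly supported kernel and principal symbol $\mathfrak a$. It has the following properties.
\begin{itemize}
\item[(M1)] The projection of $\mu$ to $\RR^2$ is $\rho\,dx$, where $\rho\in L^\infty$ is the weak limit of $w_n^2$.
\item[(M2)] If $Y$ is a smooth field and $Y\cdot\nabla w_n$ is bounded in $L^2$, then $Y(x)\cdot\xi=0$ for $\mu$-almost all $(x,\xi)$.
\item[(M3)] Let $\chi$ be a diffeomorphism and $\chi_n\to\chi$ in $C^\infty_{loc}$. The defect measure of $w_n\circ\chi_n$ is the image of $|\det D\chi^{-1}|\,\mu$ under the map $(\chi(x),\xi)\mapsto(x,D\chi(x)^T\xi)$, acting on directions.
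\item[(M4)] If $w_n'$ has defect measure $\mu'$ and $\mu'(\Sigma)=0$, then $\mu(\Sigma)\leq\liminf\|w_n-w_n'\|^2$.
\end{itemize}
The first two are standard. Property (M3) follows from the change of variables formula \cite[Theorem~18.1.17]{Ho}. Its bounds involve finitely many derivatives of the change of variables, so the transformed principal symbols converge and the remainders are uniformly of order $-1$. For (M4), note that if $0\leq\mathfrak a\leq1$, then $\mathcal A$ is a contraction up to a compact operator. Hence $\|\mathfrak a\|_{L^2(\mu)}\leq\|\mathfrak a\|_{L^2(\mu')}+\liminf\|w_n-w_n'\|$, and we let $\mathfrak a\to{\bf 1}_\Sigma$ in $L^2(\mu+\mu')$.

By Lemma~\ref{l:morse} there is $r_1>0$ such that the period $T$ satisfies $T'\neq0$ for $0<r<r_1$ on every edge at every saddle. Let $U$ be the union of the corresponding orbits.

\begin{lemma}\label{l:compact}
If $Z$ has infinite activity, then $w_n\to0$ in $L^2(U)$.
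\end{lemma}
\begin{proof}
It suffices to show that $\rho=0$ on $U$ for every defect measure $\mu$ of $(w_n)$.

\smallskip\noindent{\it Step 1.} We claim that $\mu$ is invariant under the map in (M3) with $\chi=\Phi_t$, for each $t>0$. We have $u_n=R^{0,\eps_n}_\lambda(f+Bu_n)$, so $\|P^{0,\eps_n}_\tau u_n-u_n\|\lesssim\tau$ for $\tau\leq1$. Take $\tau=\eps_nt$, and let $\Psi_n$ be the random map $x\mapsto X^{0,\eps_n}_\tau(x)$. Then
$$\EE\|u_n\circ\Psi_n-u_n\|^2=\|P^{0,\eps_n}_\tau(u_n^2)\|_1-2\ip{u_n}{P^{0,\eps_n}_\tau u_n}+\|u_n\|^2\lesssim\eps_nt\,.$$
The map $\Psi_n$ is the solution at time $t$ of an equation with drift $v+\eps_nb$, driven by a martingale whose moments all tend to zero. By the Burkholder and Gronwall inequalities, applied to $\Psi_n-\Phi_t$ and its derivatives, and by Sobolev embedding, $\Psi_n\to\Phi_t$ in $C^\infty_{loc}$ in probability.

We may therefore pick realizations $\chi_n$ of $\Psi_n$ such that $\chi_n\to\Phi_t$ in $C^\infty_{loc}$ and $\|u_n\circ\chi_n-u_n\|\to0$. Since $u\circ\chi_n\to u\circ\Phi_t=u$ in $L^2_{loc}$, we get $w_n\circ\chi_n-w_n\to0$ in $L^2_{loc}$. The claim follows from (M3), because $\Phi_t$ preserves area. In particular, $\rho$ is a first integral.

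\smallskip\noindent{\it Step 2.} We claim that, over $U$, the measure $\mu$ is carried by $\{\xi\parallel\nabla H(x)\}$. In coordinates $s=H$, $\theta\in\RR/\mathbb Z$, the flow is $\Phi_t(s,\theta)=(s,\theta+t/T(s))$. Its action on covectors adds $t(1/T)'(s)\neq0$ to the ratio $\xi_s/\xi_\theta$. So no point with $\xi_\theta\neq0$ is recurrent, and the claim follows from Poincar\'e's recurrence theorem.

\smallskip\noindent{\it Step 3.} Suppose that $A\neq0$. There is a unit vector $\mathbf e$ such that $\sigma\mathbf e\cdot\nabla w_n$ is bounded in $L^2$. By (M2) and Step~2, $\rho\,k_{\mathbf e}=0$ on $U$, where $k_{\mathbf e}=\sigma\mathbf e\cdot\nabla H$. By Lemma~\ref{l:wind}, $k_{\mathbf e}$ does not vanish identically on any orbit. Hence $\rho=0$ on $U$.

Suppose now that $\nu$ is infinite. Let $\Omega\subset U$ be a compact union of orbits, and let $z=|z|\mathbf e\neq0$ be so small that $\psi_z(\Omega)\subset U$. Put
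$$\Omega_z=\{x\in\Omega\colon v\cdot\nabla(H\circ\psi_z)(x)\neq0\}\,.$$
We have $v\cdot\nabla(H\circ\psi_z)=|z|\,(v\cdot\nabla k_{\mathbf e}+O(|z|))$. By Lemma~\ref{l:wind} and compactness, there is $c>0$ such that, for all small $z$, every orbit in $\Omega$ spends at least a fraction $c$ of its period in $\Omega_z$.

By (M3) and Step~2, the defect measure of $w_n\circ\psi_z$ is carried, over $\Omega$, by $\{\xi\parallel\nabla(H\circ\psi_z)\}$. Over $\Omega_z$ this set is disjoint from $\{\xi\parallel\nabla H\}$. So (M4) yields
$$c\int_\Omega\rho\leq\int_{\Omega_z}\rho\leq\liminf_n\|\Delta_zw_n\|^2\,.$$
We integrate over a small ball $|z|<r$ and use Fatou's lemma:
$$c\,\nu(|z|<r)\int_\Omega\rho\leq\sup_n\|\Gamma(w_n)\|_1<\infty\,.$$
Since $\nu(|z|<r)=\infty$, it follows that $\rho=0$ on $\Omega$.
\end{proof}

\subsection{Convergence of the semigroups}

\begin{proof}[Proof of Theorem~\ref{t:main}]
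Assume (i). We first show that $w_n\to0$ in $L^2$ if $\lambda$ is large.

Let $Z$ have infinite activity. Fix $\eta\in\cC$ such that $0\leq\eta\leq1$, $\eta=1$ near the saddles and $\supp\eta\subset\overline U$. Put $g=1-\eta$. By Theorem~\ref{t:uniq}, $Q(u,g)=0$. By Lemma~\ref{l:compact}, $\ip{w_n^2}\eta\to0$. So \eqref{defect} gives
$$\big(2\lambda-\|L^*g\|_\infty\big)\limsup_n\|w_n\|^2\leq0\,.$$
Let $Z$ have finite activity, with no branching saddle. Then $b_\delta\to b^0$, and at each saddle two of the fluxes $\beta_i(b^0)$ are non-positive. By \eqref{Dformula}, $Q(u,1)\leq0$, and \eqref{defect} gives the same inequality with $g=1$.

In both cases $w_n\to0$ for $\lambda\geq\lambda_0$, where $\lambda_0$ does not depend on $f$ or on the sequence. Now \eqref{defect} shows that $u$ is dissipative. By \eqref{limeq} and Theorem~\ref{t:uniq}, $u$ is determined by $\Pi f$. By density we conclude that
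$$R^\eps_\lambda f\to\bar R_\lambda\Pi f\qquad\text{for all }f\in L^2,\ \lambda\geq\lambda_0\,.$$
The operators $\bar R_\lambda$ on $L^2_\pi$ satisfy the resolvent identity, and $\|\bar R_\lambda\|\leq(\lambda-\kappa)^{-1}$. They are injective, because $\ip{\bar R_\lambda f}{\lambda g-L^*g}=\ip fg$ for $g\in\cC$. Their range contains the dense set $\cC$, because $g=R^\eps_\lambda(\lambda g-Lg)$ for $g\in\cC$. By the Hille--Yosida theorem, they form the resolvent of a strongly continuous semigroup $\bar P_t$. The Trotter--Kurtz theorem \cite[Theorem~1.6.1]{EK}, applied with the inclusion $L^2_\pi\subset L^2$, gives $P^\eps_tf\to\bar P_tf$ locally uniformly in $t$. This proves (ii) and the remaining assertions.

Suppose now that (i) fails. Then $A=0$, $\nu$ is finite, and at some saddle $O$ the fluxes $\beta_i=\beta_i(b^0)$ satisfy $\beta_1,\beta_2>0$. Let $u_*$ be a first integral that is supported near $O$, smooth on the open edges, and equal to
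$$c_1=1\,,\qquad c_2=0\,,\qquad c_3=\beta_1/(\beta_1+\beta_2)$$
on the respective edges close to $O$. The operator $L-b^0\cdot\nabla$ is bounded. When we integrate $\ip{u_*}{L^*g}$ by parts, the separatrix contributes $g(O)\sum_i\beta_ic_i=0$. Hence $u_*\in\cW$. The same computation for $u_*^2$ gives
$$Q(u_*,g)=g(O)\sum_i\beta_ic_i^2=g(O)\,\frac{\beta_1\beta_2}{\beta_1+\beta_2}\,.$$
Thus $u_*$ is the dissipative solution corresponding to $f=\lambda u_*-\bar Lu_*$, where $\lambda$ is large.

If (ii) held, then $R^\eps_\lambda f$ would converge in $L^2$ to some $u$. Since $\|\Gamma(w_n)\|_1\lesssim\|w_n\|^2$ in the present case, \eqref{defect} would give $Q(u,\cdot)=0$. Then $u$ would be a dissipative solution different from $u_*$, contrary to Theorem~\ref{t:uniq}.
\end{proof}

\subsection{Convergence of the processes}

\begin{proof}[Proof of Theorem~\ref{t:proc}]
We begin with tightness, for any fixed initial law. With probability close to one, $Z$ has no jump larger than a given large constant in a bounded time interval. Once such jumps are deleted, $LH\lesssim1+H$. Since $v\cdot\nabla H=0$, this gives compact containment, uniformly in $\eps$. For $g\in\cC$, the process $g(X^\eps_t)-\int_0^tLg(X^\eps_s)\,ds$ is a martingale, and $Lg$ is bounded. The algebra $\cC+\RR$ is dense in $C_b(\GG)$ for locally uniform convergence. Tightness of $\pi(X^\eps)$ follows from \cite[Theorems~3.9.1 and~3.9.4]{EK}.

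Let $0=t_1<\dots<t_m$ and $f_1,\dots,f_m\in C_c(\GG)$. Put
$$f^\eps=f_1P^\eps_{t_2-t_1}\big(f_2\cdots P^\eps_{t_m-t_{m-1}}f_m\big)\,,\qquad\text{so that}\qquad\EE_x\prod_jf_j(X^\eps_{t+t_j})=P^\eps_tf^\eps(x)\,.$$
These functions are uniformly bounded. By Theorem~\ref{t:main} they converge in $L^2$ to the same expressions with $\bar P$ in place of $P^\eps$. Integrating against the initial density identifies the finite-dimensional distributions and proves (a).

For (b) it suffices to show that $u^\eps(x):=R^\eps_\lambda f^\eps(x)$ converges for all large $\lambda$. Indeed, for any limit point $Y$, this identifies the Laplace transform of the right-continuous function $t\mapsto\EE\prod_jf_j(Y_{t+t_j})$. We know that $u^\eps\to u$ in $L^2$, where $u\in\cW$. Since $K(r)\gtrsim r^{-\alpha}$ and $\alpha>1$, \eqref{poinK} and Campanato's criterion show that $u$ is continuous on $\GG$ away from the centres.

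Choose $\nu'\leq\nu$ with a bounded density and a large finite mass $n$. Let $\tau$ be the first jump time of the corresponding compound Poisson part of $Z$. By the strong Markov property,
$$u^\eps(x)=\EE_xu^\eps(X^\eps_\tau)+O(1/n)\,.$$
The density of $X^\eps_\tau$ is bounded uniformly in $\eps$, so $\EE_x(u^\eps-u)(X^\eps_\tau)\to0$. By Dynkin's formula for $g\in\cC$, the probability that $\pi(X^\eps_\tau)$ lies outside a given neighbourhood of $\pi(x)$ is $O(1/n)$, uniformly in $\eps$. Letting $\eps\to0$ and then $n\to\infty$, we get $u^\eps(x)\to u(x)$.
\end{proof}

\appendix

\section{Admissible scales}\label{s:scales}

Here $\nu$ is carried by the unit ball, as in Section~\ref{s:limit}.

\begin{lemma}\label{l:scales}
Let $\delta\in(0,1)$.
\begin{itemize}
\item[(a)] We have $h(\delta)\lesssim\delta^{-2}$ and $h(\delta)(1\wedge\delta^2\xi^2)\leq h(1/|\xi|)$.
\item[(b)] For every $\theta>0$ there is $C_\theta$ such that $|\zeta_\delta|\leq C_\theta+\theta h(\delta)^{1/2}$.
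\item[(c)] An admissible sequence exists.
\item[(d)] Along an admissible sequence, $\int_{|z|>\delta}|z|^q\,\nu(dz)\lesssim\Lambda\delta^q$ for each $q\in(0,1/2)$. In particular, $1+\int_{|z|>\delta}|z|\,\nu(dz)\lesssim\Lambda\delta^{1/8}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $h$ is non-increasing and $r^2h(r)$ is non-decreasing. Since $\nu(|z|>\delta)\leq h(\delta)$, for every $r>0$,
$$|\zeta_\delta|\leq\nu(|z|>r)+\Big(\int_{|z|\leq r}|z|^2\,\nu(dz)\Big)^{1/2}h(\delta)^{1/2}\,,$$
which gives (b).

We turn to (c). If $r^{1/2}h(r)$ is bounded on $(0,1]$, every sequence is admissible with $\Lambda=C\delta^{-1/2}$. Otherwise let $\delta=\delta_n$ maximize the continuous function $r^{1/2}h(r)$ on $[1/n,1]$, and put $\Lambda=h(\delta)$. Then $\delta_n\to0$, and the first two conditions hold. The right derivative of $h$ is $-2K(r)/r$, while that of $r^{1/2}h(r)$ at $\delta$ is non-positive. Hence $\Lambda\leq4K(\delta)$, which is the third condition.

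For (d), use $\nu(|z|>r)\leq\Lambda(\delta/r)^{1/2}$ in
$$\int_{|z|>\delta}|z|^q\,\nu(dz)=\delta^q\nu(|z|>\delta)+\int_\delta^1qr^{q-1}\nu(|z|>r)\,dr\,.$$
The last assertion follows from $|z|\leq|z|^{1/8}$ and $\Lambda\gtrsim\delta^{-1/2}$.
\end{proof}

\section{Level curves and Poincar\'e inequalities}\label{s:geom}

\begin{lemma}\label{l:morse}
On each edge at a saddle, the orbit at a small level $r>0$ has bounded length, and on it $|\nabla H|^2\gtrsim r$. Moreover, $\oint|\nabla H|^{-7/8}dl\lesssim1$. The period $T(r)=\oint|\nabla H|^{-1}dl$ satisfies $T(r)\lesssim\log(1/r)$ and $T'(r)<0$.
\end{lemma}
\begin{proof}
Use Morse coordinates in which $H-H(O)=x_1x_2$ on a square $[-\ell,\ell]^2$. There $|\nabla H|$ is comparable to $|x|$, and the area form is $\varrho\,dx_1dx_2$ with $\varrho$ smooth and positive. This gives the first three statements. A passage through the first quadrant takes time
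$$\int_{\sqrt r}^\ell\big(\varrho(t,r/t)+\varrho(r/t,t)\big)\frac{dt}t\,.$$
This is $O(\log(1/r))$, and its derivative in $r$ is $-(\varrho(0)+O(\sqrt r))/r$. The other quadrants are alike. The time spent outside the square is smooth up to $r=0$.
\end{proof}

\begin{lemma}\label{l:wind}
For every unit vector $\mathbf e$, the function $k_{\mathbf e}=\sigma\mathbf e\cdot\nabla H$ is non-constant on every periodic orbit and on every loop of a separatrix.
\end{lemma}
\begin{proof}
The field $\sigma\mathbf e$ has no zeros in $\RR^2$, so its winding number along a periodic orbit is $0$. That of $\nabla H$ is $\pm1$. The angle between the two fields thus takes all values, and $k_{\mathbf e}$ changes sign. On a loop, $k_{\mathbf e}$ tends to $0$ at the critical point. If it were constant, $\sigma\mathbf e$ would be tangent to the loop. At the critical point it would then be parallel to both the stable and the unstable direction, which is impossible.
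\end{proof}

By an {\it arc} we mean either a compact interval in an open edge, or the union of a saddle with short pieces of the two edges adjacent to one of its loops. The level $s=H$ is a coordinate on an arc. For an interval $I$ in an arc, $u_I$ is the mean of $u$ over $I$ with respect to $ds$. We write $\Omega(I,t)$ for the preimage under $\pi$ of the $t$-neighbourhood of $I$ in $\GG$.

\begin{lemma}
For every arc there are $C,\ell_0>0$ such that the following holds. If $u\in L^2_\pi$ has finite energy, $I$ is an interval in the arc and $0<|z|\leq|I|\leq\ell_0$, then
\begin{align}
\int_I|u-u_I|^2\,ds&\leq C\,\frac{|I|^2}{|z|^2}\int_{\Omega(I,C|z|)}|\Delta_zu|^2\,dx\,,\label{poin}\\
\tr A\int_I|u'|^2\,ds&\leq C\int_{\pi^{-1}(I)}\Gamma(u)\,dx\qquad\text{if }A\neq0\,,\label{poinA}\\
K(|I|)\int_I|u-u_I|^2\,ds&\leq C\int_{\Omega(I,C|I|)}\Gamma(u)\,dx\,.\label{poinK}
\end{align}
\end{lemma}
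\begin{proof}
Fix a level $s_0$ of the arc and a unit vector $\mathbf e$. By Lemma~\ref{l:wind}, the orbit or loop at level $s_0$ contains a regular point at which $k_{\mathbf e}\neq0$ and $v\cdot\nabla k_{\mathbf e}\neq0$. On a small rectangle around this point we use the coordinates $(s,\theta)$, where $\theta$ is the time along the flow. There $dx=ds\,d\theta$ and $u=u(s)$.

Let $s$ be close to $s_0$, and let $z$ be small, with $z/|z|$ close to $\mathbf e$. The function
$$\theta\mapsto\big(H(\psi_z(s,\theta))-s\big)/|z|$$
is then close to $k_{\mathbf e}(s_0,\cdot)$ in $C^1$. So it is uniformly Lipschitz, and its range contains a fixed interval $[t_0,t_0+2c]$. Therefore
$$\frac1{|z|}\int_{s+t_0|z|}^{s+(t_0+2c)|z|}|u(t)-u(s)|^2\,dt\lesssim\int|\Delta_zu(s,\theta)|^2\,d\theta\,.$$
Let $I'$ be an interval of length $c|z|$ near $s_0$. The levels $s$ for which $I'$ lies in the domain of integration on the left form an interval of length $c|z|$, at distance $O(|z|)$ from $I'$. Integrating over them we get
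$$\int_{I'}|u-u_{I'}|^2\,ds\lesssim\int_{\Omega(I',C|z|)}|\Delta_zu|^2\,dx\,.$$
The left-hand side decreases when $I'$ is made smaller. By compactness in $(s_0,\mathbf e)$, the estimate thus holds on the whole arc and for all small $z$, with uniform $c$ and $C$.

Now cover $I$ by a chain of $n\lesssim|I|/|z|$ such intervals $I_k'$, each overlapping the next by a half. Comparing consecutive means and using the Cauchy--Schwarz inequality gives
$$\int_I|u-u_I|^2\,ds\lesssim n^2\sum_k\int_{I_k'}|u-u_{I_k'}|^2\,ds\,.$$
The sets $\Omega(I_k',C|z|)$ have bounded overlap, and \eqref{poin} follows.

For \eqref{poinA}, let $\mathbf e$ be an eigenvector of $A$ for its largest eigenvalue. Then $\Gamma(u)\geq\frac12\tr A\,|\sigma\mathbf e\cdot\nabla u|^2$. On the rectangle, $\sigma\mathbf e\cdot\nabla u=k_{\mathbf e}u'(s)$ in the sense of distributions, and $k_{\mathbf e}$ is bounded away from zero. Finally, \eqref{poinK} follows by multiplying \eqref{poin} by $|z|^2/|I|^2$, integrating over $|z|\leq|I|$, and adding \eqref{poinA} combined with the usual Poincar\'e inequality.
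\end{proof}

\end{document}
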